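\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pin}{\mathrm{in}}
\newcommand{\pout}{\mathrm{out}}
\newcommand{\sg}[1]{\lVert #1\rVert_{\mathrm{sg}}}
\newcommand{\eps}{\varepsilon}

\title{Testing Digraphs of Unbounded In-Degree via a\\ Signed Capped Horvitz--Thompson Estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
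We determine the cost of testing directed graphs without access to incoming edges, when out-degrees are bounded and in-degrees are arbitrary. Every property of such graphs that is testable with $O(1)$ random in-neighbor and out-neighbor queries is testable with $O(n/\log n)$ queries to outgoing edges alone. This is optimal, since strong connectivity requires $\Omega(n/\log n)$ such queries. For $m$-edge digraphs with no degree bound at all, $n+O(m/\log n)$ queries suffice and $\Omega(n)$ are necessary. The previous transformation, due to Czumaj, Peng, and Sohler (STOC 2016), needs both degrees to be bounded, and removing this restriction was posed as an open problem by Peng and Wu (2026).

The proof adapts the capped Horvitz--Thompson estimator, which Goldberg, Gur, and Saraogi introduced for relaxed locally decodable codes, to weights of both signs.
\end{abstract}

\section{Introduction}

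A property tester inspects a small part of a graph and decides whether the graph has a given property or is far from having it. For directed graphs, Bender and Ron~\cite{BR02} distinguished two kinds of access. A \emph{bidirectional} tester can follow edges both forwards and backwards. A \emph{unidirectional} tester can only read lists of outgoing edges, like a crawler that sees the links on a web page but not the links pointing to it.

Czumaj, Peng, and Sohler~\cite{CPS16} related the two models for digraphs whose in-degrees and out-degrees are both bounded by a constant. They showed that a constant-query bidirectional tester can be turned into a unidirectional tester with $n^{1-\Omega(1)}$ queries. Peng and Wang~\cite{PW23} proved that the exponent can be forced arbitrarily close to $1$.

The bound on in-degrees excludes the motivating examples: a page has few links, but may be linked to by very many pages. Peng and Wu~\cite[Section~1.4]{PW26}, who studied a quantum version of the transformation, asked whether it extends to general digraphs, or even to digraphs of bounded out-degree and unbounded in-degree. They noted that the classical case is open as well, and suggested the canonical testers of~\cite{CFPS20} as a starting point.

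We answer the classical question. As in~\cite{CFPS20}, our bidirectional testers use \emph{random neighbor} queries: a query names a vertex and a direction, and returns a uniformly random neighbor in that direction. Testers may be adaptive and have two-sided error.

\begin{thm}\label{thm:upper}
Suppose that a property of $n$-vertex digraphs has a bidirectional $(\eps/2)$-tester with $q\ge2$ queries, where $n\ge(3/\eps)^4$.
\begin{enumerate}
\item In the model with out-degrees at most $d$ and arbitrary in-degrees, the property has a non-adaptive unidirectional $\eps$-tester with query complexity
\[
O\Big(q^4\log q\cdot\frac{dn}{\log n}\Big).
\]
\item In the model with no degree bound, it has a unidirectional $\eps$-tester that makes $n+O(q^4\log q\cdot m/\log n)$ queries in expectation on digraphs with $m$ edges.
\end{enumerate}
\end{thm}

The saving in the first item is only logarithmic, and the second item is never $o(n)$. Both features are unavoidable, already for one of the two properties studied by Bender and Ron.

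\begin{thm}\label{thm:lower}
Strong connectivity has a bidirectional $\eps$-tester with $O(\eps^{-3}\log(2/\eps))$ queries, both for every out-degree bound $d\ge2$ and with no degree bound. On the other hand, there is a constant $\eps_0>0$ such that:
\begin{enumerate}
\item With out-degrees at most $d\ge2$, every unidirectional $(\eps_0/d)$-tester for strong connectivity makes $\Omega(n/\log n)$ queries.
\item With no degree bound, every unidirectional $\eps_0$-tester for strong connectivity makes $\Omega(n)$ queries, even if $m\le 2n$.
\end{enumerate}
\end{thm}

Thus, for constant out-degree, the worst-case cost of giving up incoming edges is $\Theta(n/\log n)$. This is also the unidirectional complexity of strong connectivity for small constant $\eps$.

Our results concern query complexity, and the transformation is not time-efficient. We do not treat bidirectional testers with exact degree queries or quantum testers, and we do not claim that the term $m/\log n$ is optimal for dense digraphs.

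\subsection{The Signed Capped Estimator}

The Horvitz--Thompson estimator~\cite{HT52} estimates a sum from a sample by dividing each observed term by the probability of observing it. Goldberg, Gur, and Saraogi~\cite{GGS26} \emph{cap} the total weight that may pass through any one coordinate. The capped estimate has exponentially small tails on every input, so one can afford to try all guesses for the few coordinates that matter too much to be left to sampling. Their weights are nonnegative. Capping therefore only lowers the estimate, and cannot make a wrong guess look good.

In our setting the weights take both signs, because the estimator has to account for incoming edges that it has not seen. Removing a negative term raises the estimate, so the last argument breaks down. We restore it by capping one query at a time, with a cap that grows from each query to the next. We show that the result estimates the probability that the tester accepts \emph{while avoiding the capped locations} (Lemma~\ref{lem:conc}). This is a probability of a genuine event, and is at most the acceptance probability.

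\subsection{Related Work}

For bounded-degree digraphs, Bender and Ron~\cite{BR02} proved an $\Omega(\sqrt n)$ unidirectional lower bound for strong connectivity, and Hellweg and Sohler~\cite{HS12} gave a tester with $n^{1-\Omega(1)}$ queries. Theorem~\ref{thm:lower} shows that the latter bound depends on the in-degrees being bounded.

Simulating a tester from random samples by enumerating the values of its heavy coordinates goes back to Fischer, Lachish, and Vasudev~\cite{FLV15} and to Dall'Agnol, Gur, and Lachish~\cite{DGL23}. From~\cite{GGS26} we take the idea of guessing the heavy set itself, the use of a cap to handle all guesses at once, and the resulting division of work between soundness and completeness. In all these works the sample consists of the same coordinates that the algorithm queries. An in-neighbor query, in contrast, depends on all $n$ out-lists.

Estimating the number of vertices with no incoming edge is an instance of the support size problem, whose complexity is $\Theta(n/\log n)$ by work of Valiant and Valiant~\cite{VV11}; see also~\cite{RRSS09,WY19}. Our weights for a single query are the smoothed Good--Toulmin weights of Orlitsky, Suresh, and Wu~\cite{OSW16}, in the binomial form used by Klusowski and Wu~\cite{KW20}. Our lower bound uses the moment matching method of this literature, with nodes chosen as in \v{S}palek's dual polynomial for OR~\cite{Spa08}. Propagating a signed estimate with a fresh sample for each query also appears in the simulation of quantum algorithms in~\cite{BGGS21}.

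\section{Proof Overview}

The unidirectional tester reads each edge independently with probability about $1/\log n$, and tries to estimate the acceptance probability of the bidirectional tester $T$.

\subsection{The Bounded-Degree Case}

When all degrees are bounded, $T$ essentially sees a few neighborhoods of constant size. A sample of rate $p$ contains a given neighborhood with probability $p^{O(1)}$. A sampled neighborhood may be a fragment of a larger one, and~\cite{CPS16} correct for this by subtracting the contributions of the larger ones. Each edge lies in $O(1)$ neighborhoods, so all of these counts concentrate, even for $p=n^{-\Omega(1)}$.

\subsection{The Challenge of Unbounded In-Degree}

\paragraph{Unseen neighbors.}
A vertex with no sampled incoming edge may have any in-degree up to about $1/p$. The exact correction for this grows exponentially with the degree. A smoothed correction has small bias at every degree, but uses signed weights as large as $e^{O(1/p)}$. These must remain below a small power of $n$, which is where the rate $1/\log n$ comes from.

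\paragraph{Hidden heavy edges.}
Suppose that half of the vertices point to $u$, that $u$ points to $v$, and that exactly one other vertex $z$ points to $v$. Starting at a random vertex and making two forward steps and one backward step, $T$ reaches $z$ with constant probability. A unidirectional algorithm needs $\Omega(n)$ queries even to learn whether $z$ exists. So the acceptance probability of $T$ cannot, in general, be estimated with $o(n)$ queries.

\subsection{Our Approach}

\paragraph{Guessing.}
Edges such as $(z,v)$ are few, so we guess them. A guess describes a digraph close to the input $G$, and we accept if some guess leads to an estimate of at least $1/2$. If $G$ is far from the property, then $T$ rejects all of these digraphs. It remains to prevent overestimates, with failure probability small enough for a union bound over the guesses.

\paragraph{Capping.}
We maintain a signed measure on the partial transcripts of $T$, and extend it by one query at a time using a fresh sample. Before step $t$, we compute how much absolute weight is about to query each adjacency list. If a list was not guessed and carries more than roughly $\Gamma_t$ weight per edge, we discard the transcripts that query it. The error of step $t$ is then a sum of many small independent terms.

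\paragraph{Growing caps.}
The discarded lists depend on earlier samples, and they might conceivably remove mostly negative weight. However, only about $1/\Gamma_s$ lists are discarded at step $s$, while step $t$ fails with probability exponentially small in about $1/\Gamma_t$. We choose $\Gamma_1\ll\dots\ll\Gamma_q$, so that each step is accurate for \emph{every} possible choice of the lists discarded later. We may then treat the discarded lists as if they had been fixed in advance.

\paragraph{Completeness.}
We run the procedure at $20q$ different scales. At each scale, a truthful guess covers the heaviest lists, and only lists in a window of intermediate weights can be discarded. The windows are disjoint, so at some scale $T$ rarely queries the window, and capping loses little.

\section{Preliminaries}

A \emph{$p$-sample} of a finite set contains each element independently with probability $p$. For functions $\psi,V$ on a finite set, we write $\langle\psi,V\rangle=\sum_\tau\psi(\tau)V(\tau)$ and $\|\psi\|_1=\sum_\tau|\psi(\tau)|$.

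\subsection{Digraphs and Testers}

Digraphs have vertex set $[n]$ and no loops or parallel edges. A \emph{$d$-digraph} has out-degrees at most $d$, where $1\le d\le n-1$. Taking $d=n-1$ imposes no restriction. The distance between two digraphs is the size of the symmetric difference of their edge sets.

\paragraph{Unidirectional access.}
A $d$-digraph is stored in a \emph{table} $x\colon[n]\times[d]\to[n]\cup\{\bot\}$. A pair $(u,i)$ is a \emph{slot}. It holds the edge $(u,x(u,i))$, or is empty if $x(u,i)=\bot$. Each edge is held by exactly one slot. A unidirectional query reads one slot. In the input table, the nonempty slots of each vertex come first.

\paragraph{Bidirectional access.}
A \emph{port} is a pair $(v,\pin)$ or $(v,\pout)$. The edge $(u,v)$ \emph{belongs} to the ports $(u,\pout)$ and $(v,\pin)$. For a port $a$, let $N_G(a)$ be the corresponding set of neighbors, and let $k_G(a)=|N_G(a)|$. For $N\subseteq[n]$, let $P_N$ be the uniform distribution on $N$, with the convention that $P_\emptyset$ is the point mass at $\bot$. A bidirectional query to $a$ returns an independent draw from $P_{N_G(a)}$.

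\paragraph{Testers.}
Let $\eps\in(0,1]$. In the model with out-degree bound $d$, a digraph is \emph{$\eps$-far} from a property if its distance from every $d$-digraph with the property exceeds $\eps dn$. In the model with no degree bound, the threshold is $\eps(n+m)$, where $m$ is the number of edges of the input. An $\eps$-tester accepts digraphs with the property, and rejects $\eps$-far digraphs, each with probability at least $2/3$. We do not need properties to be closed under isomorphism.

\begin{remark}
With $O(b\log(bq))$ random neighbor queries one can generate the first $b$ entries of a randomly ordered adjacency list, except with probability $1/(100q)$. Hence our model includes testers that read a bounded prefix of each list they visit and are correct for every ordering of the lists. In particular, it extends the bidirectional model of~\cite{BR02,CPS16}.
\end{remark}

\paragraph{Transcripts.}
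We view a bidirectional algorithm $T$ as a distribution over finitely many deterministic strategies $\omega$, each making exactly $q$ queries and defined on all answer sequences. A \emph{transcript} of length $t$ is a tuple $\tau=(\omega,z_1,\dots,z_t)$ with $z_i\in[n]\cup\{\bot\}$. If $t<q$, it determines the next port $a(\tau)$. If $t=q$, it determines the output $T(\tau)\in\{0,1\}$.

We write $\acc(G)$ for the probability that $T$ accepts $G$. For fixed sets of ports $D_1,\dots,D_q$, we write
\[
\acc(G;D_1,\dots,D_q)=\Pr[\,T\text{ accepts }G,\text{ and for all }t\text{ its }t\text{-th query is not in }D_t\,].
\]

\subsection{Analytic Tools}

The subgaussian norm of a random variable is $\sg{Y}=\inf\{s>0:\E e^{Y^2/s^2}\le2\}$. It is a norm, and it is monotone in $|Y|$.

\begin{fact}[{\cite[Sections 2.5--2.6]{Ver18}}]\label{fact:sg}
We have $\Pr[|Y|>t]\le2\exp(-t^2/\sg{Y}^2)$, $\sg{Y}=O(\|Y\|_\infty)$, and $\sg{Y-\E Y}=O(\sg{Y})$. If the $Y_i$ are independent with mean zero, then $\sg{\sum_iY_i}^2=O(\sum_i\sg{Y_i}^2)$.
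\end{fact}

\begin{fact}[{\cite[22.14.12]{AS64}}]\label{fact:laguerre}
The Laguerre polynomial $L_k(r)=\sum_{i=0}^k\binom ki\frac{(-r)^i}{i!}$ satisfies $|L_k(r)|\le e^{r/2}$ for all integers $k\ge0$ and all $r\ge0$.
\end{fact}

\section{The Signed Capped Horvitz--Thompson Estimator}\label{sec:est}

We first estimate the answer to a single query. We then compose these estimates under a cap and prove concentration. Throughout this section and the next, fix a bidirectional algorithm $T$ with $q\ge2$ queries.

\paragraph{Parameters.}
Set
\begin{gather*}
\eta=\frac1{200q},\qquad r=2\ln(1/\eta),\qquad J=20q,\\
C=n^{1/(24qJ(q+1))},\qquad B=C^{2q},\qquad \rho=B^6,\qquad p=\frac{2r}{\ln C}.
\end{gather*}
Then $C=e^{2r/p}$, $\rho^{J(q+1)}=\sqrt n$, and $p=O(q^3\log q/\log n)$.

We assume that $p\le p_0$ for a sufficiently small absolute constant $p_0\le1/2$. The other case will be trivial. It follows that $C\ge\eta^{-8}$ and $C\ge1/p$, so $C$ exceeds any absolute constant we need. Moreover, $\ln n=480q^2(q+1)\ln C\le\sqrt C\cdot\sqrt C$. To summarize,
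\begin{equation}\label{eq:params}
q,\ 1/\eta,\ 1/p,\ \ln n\ \le\ C,\qquad\qquad C^4,\ (4C)^q\ \le\ B.
\end{equation}

\subsection{Estimating a Single Query}

\begin{definition}
Let $Z$ be a Poisson random variable with mean $r$. For an integer $s\ge0$, let $u(s)=(1-1/p)^s\Pr[Z\ge s]$. For $S\subseteq[n]$, define the signed measure
\[
\widehat P_S=(1-u(|S|))\,P_S+u(|S|)\,P_\emptyset .
\]
\end{definition}

Without the factor $\Pr[Z\ge s]$, this would be an exactly unbiased estimate of $P_N$ from a $p$-sample $S$ of $N$. The factor keeps the weights bounded, at the price of a small bias.

\begin{lemma}\label{lem:bias}
For all $s$ and $S$, we have $|u(s)|\le C/(s+1)$ and $\|\widehat P_S\|_1\le3C$. If $S$ is a $p$-sample of $N$, then $\|\E\widehat P_S-P_N\|_1\le2\eta$.
\end{lemma}

\begin{proof}
By $s+1\le2^s$ and Markov's inequality,
\[
(s+1)|u(s)|\le(2/p)^s\Pr[Z\ge s]\le\E(2/p)^Z=e^{r(2/p-1)}\le C.
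\]
Hence $\|\widehat P_S\|_1\le1+2C\le3C$.

If $N=\emptyset$, then $\widehat P_S=P_N$. Otherwise let $k=|N|\ge1$ and $\beta=\E u(|S|)$. The measure $\widehat P_S$ has total mass $1$, and its mass at $\bot$ is $u(|S|)$. This holds also for $S=\emptyset$, since $u(0)=1$. By symmetry among the elements of $N$, we get $\E\widehat P_S=(1-\beta)P_N+\beta P_\emptyset$. Finally,
\begin{align*}
\beta&=(1-p)^k\sum_{s}(-1)^s\binom ks\Pr[Z\ge s]
=(1-p)^k\,\E\sum_{s\le Z}(-1)^s\binom ks\\
&=(1-p)^k\,\E\Big[(-1)^Z\binom{k-1}{Z}\Big]
=(1-p)^ke^{-r}L_{k-1}(r).
\end{align*}
Fact~\ref{fact:laguerre} gives $|\beta|\le e^{-r/2}=\eta$.
\end{proof}

The estimate fluctuates less on longer lists. This will allow a port to carry weight proportional to its degree.

\begin{lemma}\label{lem:sg}
Let $S$ be a $p$-sample of a set $N$ of size $k$, let $\phi\colon[n]\cup\{\bot\}\to[-1,1]$, and let $Y=\langle\widehat P_S,\phi\rangle$. Then $\sg{Y-\E Y}=O\big(C/(p\sqrt{1+k})\big)$.
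\end{lemma}

\begin{proof}
If $k=0$, then $Y$ is constant. Otherwise let $\mu$ be the average of $\phi$ on $N$, let $s=|S|$, and put
\[
A=\sum_{z\in S}(\phi(z)-\mu)=\sum_{z\in N}(\mathbf 1[z\in S]-p)(\phi(z)-\mu),\qquad A'=s-pk.
\]
By Fact~\ref{fact:sg}, both $A$ and $A'$ have subgaussian norm $O(\sqrt k)$.

If $s\ge pk/2$, then $S$ is nonempty and
\[
|Y-\mu|\le\frac{|A|}s+2|u(s)|\le\frac{2(|A|+2C)}{pk}.
\]
If $s<pk/2$, then $|A'|>pk/2$, and so $|Y-\mu|\le4C\le8C|A'|/(pk)$. In both cases,
\[
|Y-\mu|\le\frac{8C}{pk}\,(1+|A|+|A'|).
\]
Thus $\sg{Y-\mu}=O(C/(p\sqrt k))$, and centering costs a constant factor.
\end{proof}

\subsection{The Capped Estimator}

Let $W_t^{\pin}$ and $W_t^{\pout}$, for $t=0,\dots,q$, be independent $p$-samples of the slots, and let $W$ be their union. We call the two samples with index $t$ \emph{round $t$}.

Let $y$ be a table storing a digraph $G$, and let $a$ be a port with direction $\circ\in\{\pin,\pout\}$. Let $S^y_t(a)\subseteq N_G(a)$ consist of the neighbors whose connecting edge is held by a slot in $W_t^\circ$. Different ports with the same direction use disjoint slots. Hence, for fixed $y$, the sets $S_t^y(a)$ are mutually independent $p$-samples of the sets $N_G(a)$. Round $0$ provides the degree proxy
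\[
\kappa^y(a)=1+|S_0^y(a)|,\qquad\text{which satisfies}\qquad1\le\kappa^y(a)\le1+k_G(a).
\]

\begin{definition}[Signed capped estimator]\label{def:est}
Let $y$ be a table storing $G$, let $H$ be a set of ports, and let $\Gamma_1,\dots,\Gamma_q>0$. Let $\psi_0$ be the distribution of the strategy $\omega$. For $t=1,\dots,q$, define the following.
\begin{enumerate}
\item The \emph{load} of a port $a$ is $\ell_t(a)=\sum_{\tau:\,a(\tau)=a}|\psi_{t-1}(\tau)|$, where $\tau$ ranges over transcripts of length $t-1$.
\item The set of \emph{overloaded} ports is $M_t=\{a\notin H:\ell_t(a)>\Gamma_t\,\kappa^y(a)\}$.
\item For a transcript $\tau$ of length $t-1$ with $a(\tau)=a$,
\[
\psi_t(\tau,z)=\psi_{t-1}(\tau)\cdot
\begin{cases}
P_{N_G(a)}(z)&\text{if }a\in H,\\
0&\text{if }a\in M_t,\\
\widehat P_{S^y_t(a)}(z)&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
The estimate is $\overline R=\sum_\tau\psi_q(\tau)T(\tau)$.
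\end{definition}

By Lemma~\ref{lem:bias} and~\eqref{eq:params}, and since every overloaded port has load above $\Gamma_t$, we always have
\begin{equation}\label{eq:size}
\|\psi_t\|_1\le(3C)^t\le B\qquad\text{and}\qquad|M_t|\le B/\Gamma_t.
\end{equation}

\subsection{Concentration of the Estimator}

The next lemma assumes nothing about $G$ or $H$. In its statement, the sets $M_t$ are random, and $\acc(G;M_1,\dots,M_q)$ is evaluated at their realized values.

\begin{lemma}\label{lem:conc}
Fix $y$ and $H$, and suppose that $\Gamma_{t+1}=\rho\,\Gamma_t$ for all $t<q$. Then
\[
\Pr\Big[\,\big|\overline R-\acc(G;M_1,\dots,M_q)\big|>\tfrac1{50}\Big]\le2q\exp\Big(-\frac1{B^4\Gamma_q}\Big).
\]
\end{lemma}

\begin{proof}
For a port $a$, let $Q_a=P_{N_G(a)}$ if $a\in H$, and let $Q_a=\E\widehat P_{S_1^y(a)}$ otherwise. For a sequence $D=(D_1,\dots,D_q)$ of sets of ports, define functions $V_t^D$ on transcripts of length $t$ by $V_q^D(\tau)=T(\tau)$ and
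\[
V_{t-1}^D(\tau)=\mathbf 1[a(\tau)\notin D_t]\sum_zQ_{a(\tau)}(z)\,V_t^D(\tau,z).
\]
The function $V_t^D$ depends only on $D_{t+1},\dots,D_q$, and not on the samples. Write $M=(M_1,\dots,M_q)$. We use two claims.

\begin{claim}\label{cl:value}
For every $D$ and $t$, we have $\|V_t^D\|_\infty\le2$ and $|\langle\psi_0,V_0^D\rangle-\acc(G;D)|\le0.011$.
\end{claim}

\begin{claim}\label{cl:step}
For each $t\in[q]$, we have $|\langle\psi_t,V_t^M\rangle-\langle\psi_{t-1},V_{t-1}^M\rangle|\le\eta$, except with probability $2\exp(-1/(B^4\Gamma_q))$.
\end{claim}

Since $\overline R=\langle\psi_q,V_q^M\rangle$, summing Claim~\ref{cl:step} over $t$ and applying Claim~\ref{cl:value} with $D=M$ bounds the error by $q\eta+0.011<1/50$. It remains to prove the claims.

\begin{proof}[Proof of Claim~\ref{cl:value}]
Define $U_t$ by the same recursion as $V_t^D$, with $P_{N_G(a)}$ in place of $Q_a$. Then $0\le U_t\le1$ and $\langle\psi_0,U_0\rangle=\acc(G;D)$. Let $e_t=\|V_t^D-U_t\|_\infty$. We have $e_q=0$, and Lemma~\ref{lem:bias} gives $e_{t-1}\le(1+2\eta)e_t+2\eta$. Hence $e_t\le(1+2\eta)^q-1\le e^{0.01}-1\le0.011$.
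\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:step}]
Condition on rounds $0,\dots,t-1$. This fixes $\psi_{t-1}$, $\ell_t$ and $M_t$.

\emph{A fixed future.} Fix sets $D_{t+1},\dots,D_q$, and put $D_t=M_t$. For each port $a$, let
\[
\phi_a(z)=\sum_{\tau:\,a(\tau)=a}\psi_{t-1}(\tau)V_t^D(\tau,z).
\]
Claim~\ref{cl:value} gives $\|\phi_a\|_\infty\le2\ell_t(a)$. The ports in $H\cup M_t$ contribute equally to $\langle\psi_t,V_t^D\rangle$ and to $\langle\psi_{t-1},V_{t-1}^D\rangle$, so
\[
\Delta:=\langle\psi_t,V_t^D\rangle-\langle\psi_{t-1},V_{t-1}^D\rangle
=\sum_{a\notin H\cup M_t}\big\langle\widehat P_{S_t^y(a)}-Q_a,\ \phi_a\big\rangle.
\]
The summands are independent and have mean zero. Every port in the sum obeys the cap, so $\ell_t(a)\le\Gamma_t(1+k_G(a))$. By Lemma~\ref{lem:sg}, Fact~\ref{fact:sg} and~\eqref{eq:size},
\[
\sg{\Delta}^2\le O\Big(\frac{C^2}{p^2}\Big)\sum_{a\notin H\cup M_t}\frac{\ell_t(a)^2}{1+k_G(a)}
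\le O(C^4)\,\Gamma_t\sum_a\ell_t(a)\le C^5B\,\Gamma_t.
\]
Since $\eta\ge1/C$ and $C^7\le B^2$, it follows that
\[
\Pr[|\Delta|>\eta]\le2\exp\Big(-\frac1{B^3\Gamma_t}\Big).
\]

\emph{All futures.} By~\eqref{eq:size}, each $M_s$ with $s>t$ has size at most $B/(\rho\Gamma_t)$. There are $2n$ ports, so the number of sequences $D_{t+1},\dots,D_q$ of sets obeying this size bound is at most
\[
(2n+1)^{qB/(\rho\Gamma_t)}\le\exp\Big(\frac{2qB\ln n}{\rho\,\Gamma_t}\Big)\le\exp\Big(\frac1{B^4\Gamma_t}\Big).
\]
Here we used $2q\ln n\le B$ and $\rho=B^6$. By a union bound, $|\Delta|\le\eta$ holds for all of these sequences, except with probability
\[
2\exp\Big(-\frac{B-1}{B^4\Gamma_t}\Big)\le2\exp\Big(-\frac1{B^4\Gamma_q}\Big).
\]
The realized sequence $M_{t+1},\dots,M_q$ is always one of them.
\end{proof}
This completes the proof of the lemma.
\end{proof}

\section{Proof of the Transformation}

We prove the following statement, which makes no reference to a property.

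\begin{theorem}\label{thm:main}
Let $T$ be a bidirectional algorithm for $n$-vertex $d$-digraphs with $q\ge2$ queries. There is an algorithm that reads each slot of its input $G$ independently with probability $O(q^4\log q/\log n)$, and satisfies the following.
\begin{enumerate}
\item If $\acc(G)\ge2/3$, it accepts with probability at least $0.98$.
\item If $\acc(G')\le1/3$ for every $d$-digraph $G'$ within distance $n^{3/4}$ of $G$, it rejects with probability at least $0.98$.
\end{enumerate}
\end{theorem}

If $p>p_0$, the stated rate allows the algorithm to read every slot and compute $\acc(G)$. We therefore keep the assumption $p\le p_0$. Let $x$ be the input table.

\subsection{Constructing the Tester}

\begin{definition}[Guess]
A \emph{guess} is a pair $g=(H,F)$. Here $H$ is a set of ports, and $F$ assigns vertices to some slots so that these slots hold distinct non-loop edges, each belonging to a port in $H$. The \emph{size} of $g$ is $|H|+|F|$, where $|F|$ is the number of assigned slots.

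The table $x^g$ is obtained from $x$ by emptying every slot whose edge belongs to a port in $H$, and then overwriting the slots assigned by $F$. We write $G^g$ for the digraph that it stores.
\end{definition}

The surviving edges of $G$ belong to no port in $H$, so they differ from the edges of $F$. Thus $G^g$ is a $d$-digraph. There are at most $(2n+n^3+1)^h\le n^{4h}$ guesses of size at most $h$.

\begin{construction}\label{con}
For $j\in[J]$ and $t\in[q]$, let
\[
\Gamma_{j,t}=\rho^{\,t-1-j(q+1)}\qquad\text{and}\qquad h_j=\frac1{\rho\,\Gamma_{j,q}}=\rho^{\,j(q+1)-q}.
\]
Note that $1\le h_j\le\sqrt n$. The tester operates as follows.
\begin{enumerate}
\item Draw rounds $0,\dots,q$, and read $x$ on their union $W$.
\item Call a guess $g=(H,F)$ \emph{$j$-admissible} if its size is at most $h_j$ and $\sum_{a\in H}\kappa^x(a)\le h_j$.
\item For every $j\in[J]$ and every $j$-admissible $g=(H,F)$, compute the estimate $\overline R_{j,g}$ of Definition~\ref{def:est} for the table $x^g$, the set $H$, and the caps $\Gamma_{j,1},\dots,\Gamma_{j,q}$.
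\item Accept if and only if one of these estimates is at least $1/2$.
\end{enumerate}
\end{construction}

The tester has the information it needs. The content of a slot in $x^g$ is determined by $g$ and by the content of the same slot in $x$, so all the sets $S_t^{x^g}(a)$ are known. For $a\in H$, the set $N_{G^g}(a)$ is determined by $F$. Each slot lies in $W$ independently, with probability at most $2(q+1)p=O(q^4\log q/\log n)$.

\subsection{Analysis of the Tester}

Let $M^{j,g}$ denote the sequence of overloaded sets in the definition of $\overline R_{j,g}$. We call the samples \emph{good} if both of the following hold.
\begin{enumerate}
\item[(G1)] Every port $a$ satisfies $1+k_G(a)\le B\,\kappa^x(a)$.
\item[(G2)] For every $j\in[J]$ and every guess $g$ of size at most $h_j$, we have $|\overline R_{j,g}-\acc(G^g;M^{j,g})|\le1/50$.
\end{enumerate}
Theorem~\ref{thm:main} follows at once from the next three claims.

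\begin{claim}\label{cl:good}
The samples are good with probability at least $0.98$.
\end{claim}

\begin{claim}[Soundness]\label{cl:sound}
If the samples are good and $\acc(G')\le1/3$ for every $d$-digraph $G'$ within distance $n^{3/4}$ of $G$, then the tester rejects.
\end{claim}

\begin{claim}[Completeness]\label{cl:complete}
If the samples are good and $\acc(G)\ge2/3$, then the tester accepts.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:good}]
Consider a port $a$, and let $k=k_G(a)$. If $1+k\le B$, then (G1) holds for $a$. Otherwise, \eqref{eq:params} gives $pk\ge24\ln n$. By the Chernoff bound, $|S_0^x(a)|\ge pk/2$ except with probability $e^{-pk/8}\le n^{-3}$. In that case $1+k\le(2/p)\kappa^x(a)\le B\kappa^x(a)$. So (G1) fails with probability at most $2n^{-2}\le0.01$.

For fixed $j$ and $g$, the table $x^g$ does not depend on the samples, so Lemma~\ref{lem:conc} applies. Since $1/\Gamma_{j,q}=B^6h_j$, its failure probability is at most $2q\exp(-B^2h_j)$. Hence (G2) fails with probability at most
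\[
\sum_{j\in[J]}n^{4h_j}\cdot2q\exp(-B^2h_j)\le2qJ\,e^{-B}\le0.01.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:sound}]
Let $g=(H,F)$ be $j$-admissible. By (G1), the number of edges of $G$ that belong to ports in $H$ is at most $B\sum_{a\in H}\kappa^x(a)\le Bh_j$. Overwriting the slots of $F$ deletes at most $h_j$ further edges and inserts at most $h_j$ edges. The distance between $G$ and $G^g$ is therefore at most $(B+2)h_j\le\rho\sqrt n\le n^{3/4}$. By (G2),
\[
\overline R_{j,g}\le\acc(G^g;M^{j,g})+\tfrac1{50}\le\acc(G^g)+\tfrac1{50}<\tfrac12.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:complete}]
Fix good samples. Since (G2) covers all guesses, we may choose the guess as a function of the samples. Call $g$ \emph{truthful} if $x^g=x$.

\emph{A common bound on the loads.} Define nonnegative measures on transcripts by $\Psi_0=\psi_0$ and
\[
\Psi_t(\tau,z)=\Psi_{t-1}(\tau)\Big(P_{N_G(a(\tau))}(z)+\big|\widehat P_{S_t^x(a(\tau))}(z)\big|\Big).
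\]
Then $\|\Psi_t\|_1\le(4C)^t\le B$. By induction on $t$, every truthful guess satisfies $|\psi_t|\le\Psi_t$ pointwise, for any caps. Let
\[
w(a)=\sum_{t=0}^{q-1}\ \sum_{\tau:\,a(\tau)=a}\Psi_t(\tau),
\]
where the inner sum is over transcripts of length $t$. Then $\sum_aw(a)\le qB$, and every truthful guess satisfies $\ell_t(a)\le w(a)$ for all $t$ and $a$.

\emph{Choosing the scale.} For $j\in[J]$, define the window
\[
I_j=\Big\{a:\ \rho^{-j(q+1)}<\frac{w(a)}{\kappa^x(a)}\le\rho^{-(j-1)(q+1)}\Big\}.
\]
The windows are disjoint, so a run of $T$ on $G$ queries ports from at most $q$ of them. Hence there is a $j$ for which $T$ queries a port in $I_j$ with probability at most $q/J=1/20$. Fix this $j$.

\emph{Choosing the guess.} Let $H$ be the set of ports with $w(a)/\kappa^x(a)>\rho^{-(j-1)(q+1)}=\rho/h_j$. Let $F$ be the restriction of $x$ to the slots whose edges belong to ports in $H$. The guess $g=(H,F)$ is truthful. Moreover,
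\[
\sum_{a\in H}\kappa^x(a)\le\frac{qB\,h_j}\rho\le h_j,
\qquad
|H|+|F|\le\sum_{a\in H}(1+k_G(a))\le\frac{qB^2h_j}{\rho}\le h_j,
\]
where the second chain uses (G1). So $g$ is $j$-admissible.

\emph{The loss from capping.} Suppose that $a$ is overloaded at step $t$. Then $a\notin H$, and
\[
w(a)\ge\ell_t(a)>\Gamma_{j,t}\,\kappa^x(a)\ge\rho^{-j(q+1)}\kappa^x(a).
\]
Hence $a\in I_j$. By (G2),
\[
\overline R_{j,g}\ge\acc(G;I_j,\dots,I_j)-\tfrac1{50}\ge\tfrac23-\tfrac1{20}-\tfrac1{50}>\tfrac12.\qedhere
\]
\end{proof}

\subsection{Completing the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Apply Theorem~\ref{thm:main} to the $(\eps/2)$-tester, taking $d=n-1$ in the model with no degree bound. Since $n\ge(3/\eps)^4$, we have $n^{3/4}\le\eps n/3$. In both models, changing at most $\eps n/3$ edges of an $\eps$-far digraph leaves it $(\eps/2)$-far. The resulting algorithm is therefore an $\eps$-tester with error at most $0.02$.

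Let $\pi=O(q^4\log q/\log n)$ be its sampling rate. With out-degree bound $d$, we reject without reading anything if $|W|>20\pi dn$. By Markov's inequality, this adds at most $0.05$ to the error.

With no degree bound, we read the sampled slots of each vertex in increasing order and stop at the first empty one, since all later slots are empty too. This reads at most $n$ empty slots, and $\pi m$ nonempty slots in expectation.
\end{proof}

\section{Optimality for Strong Connectivity}

We now prove Theorem~\ref{thm:lower}, starting with its upper bound.

\subsection{The Bidirectional Tester}

The tester is that of Bender and Ron~\cite{BR02}. We check that it works in our model. A \emph{source} (\emph{sink}) component is a strongly connected component with no edge entering (leaving) it.

\begin{lemma}\label{lem:repair}
Let $d\ge2$. A $d$-digraph with $s_1$ source components and $s_2$ sink components is within distance $2(s_1+s_2)$ of a strongly connected $d$-digraph.
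\end{lemma}

\begin{proof}
Choose a root in each source component, and a spanning forest $F^+$ directed away from these roots. Call a vertex a \emph{leaf} if no edge of $F^+$ leaves it. Every sink component contains a leaf, and we mark one leaf in each. Let $F^-$ be a spanning forest directed towards the marked vertices.

Order the trees of $F^+$ cyclically. Add an edge from one leaf of each tree to the root of the next tree, and an edge from each marked vertex to the first root, omitting loops. These at most $s_1+s_2$ edges, together with $F^+\cup F^-$, form a strongly connected digraph $G_0$. In $G_0$, each leaf has out-degree at most $2$, and every other vertex uses only original edges. We can thus insert the missing edges of $G_0$ into the input, and restore the degree bound by deleting at most one edge outside $G_0$ for each insertion.
\end{proof}

In either model, an $\eps$-far digraph is at distance more than $\eps n$ from strong connectivity. By Lemma~\ref{lem:repair}, it has more than $\eps n/4$ source components or more than $\eps n/4$ sink components. Let $b=\lceil8/\eps\rceil$. Then at least $\eps n/8$ vertices lie in source or sink components of size at most $b$.

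The tester samples $O(b)$ vertices and explores forwards and backwards from each. It queries each discovered vertex $O(b\log b)$ times, and stops an exploration once $\min(n,b+1)$ vertices have been found. It rejects if some exploration ends with fewer. On a far digraph, it samples a vertex of a small source or sink component with probability at least $2/3$, and then rejects.

For completeness, at most $O(b^2)$ ports are explored. By the coupon collector bound, with probability at least $2/3$ each of them reveals either all of its neighbors or more than $b$ of them. In that case a strongly connected digraph is accepted. The tester makes $O(b^3\log b)$ queries.

\subsection{Two Degree Distributions}

\begin{lemma}\label{lem:moments}
There is a constant $K\ge1$ such that for every integer $R\ge3$ there are distributions $\nu_{\rm yes}$ and $\nu_{\rm no}$ on $\{0,\dots,R^2\}$ with the following properties.
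\begin{enumerate}
\item $\nu_{\rm yes}(0)=0$ and $\nu_{\rm no}(0)\ge1/K$.
\item They have the same mean, and their second moments are at most $K$.
\item For $\gamma=1/(4eR)$, the laws of $\Bin(k,\gamma)$ under $k\sim\nu_{\rm yes}$ and under $k\sim\nu_{\rm no}$ are within total variation distance $2^{-R}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda=\{i^2:0\le i\le R\}\cup\{2,3,5\}$. For $k\in\Lambda$, put $\sigma_0(k)=\prod_{l\in\Lambda\setminus\{k\}}(k-l)^{-1}$ and $\sigma(k)=\sigma_0(k)/\sigma_0(0)$. By Lagrange interpolation, $\sum_k\sigma(k)f(k)=0$ for every polynomial $f$ of degree at most $R$.

We have $|\sigma_0(0)|^{-1}=30\,(R!)^2$. For $1\le i\le R$,
\[
\prod_{0\le l\le R,\ l\ne i}|i^2-l^2|=\frac{(R-i)!\,(R+i)!}2\ge\frac{(R!)^2}2,
\]
and so $|\sigma(i^2)|\le60/|(i^2-2)(i^2-3)(i^2-5)|=O(i^{-6})$. For $k\in\{2,3,5\}$, we have $|\sigma(k)|\le30/\prod_{l=1}^R|1-k/l^2|=O(1)$, because the product converges to a nonzero limit. Hence $\sum_k|\sigma(k)|(1+k^2)\le K$ for an absolute constant $K$.

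The positive and negative parts of $\sigma$ have the same total mass. This mass lies in $[1,K]$, since $\sigma(0)=1$. Normalize the positive part to obtain $\nu_{\rm no}$, and the negative part to obtain $\nu_{\rm yes}$. The first $R$ moments of these distributions agree, and the first two items follow.

The generating function of $\Bin(k,\gamma)$, in the variable $\xi$, is $\sum_i\binom ki\gamma^i(\xi-1)^i$. The terms with $i\le R$ have the same expectation under both distributions. Therefore, the $\ell_1$ distance between the two laws is at most
\[
\sum_{i>R}\binom{R^2}i(2\gamma)^i\le\sum_{i>R}(2e\gamma R)^i=2^{-R}.\qedhere
\]
\end{proof}

\subsection{The Unidirectional Lower Bounds}

Both bounds use the same \emph{skeleton}. Partition the vertices into two sets $X$ and $Y$. The first slots of the vertices of $X$ form a directed cycle through $X$, and the first slot of each vertex of $Y$ points into $X$. After adding edges from $X$ to $Y$, the digraph is strongly connected if and only if every vertex of $Y$ has an incoming edge. Its distance from strong connectivity is at least the number of vertices of $Y$ that have none.

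\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 1]
Apply Lemma~\ref{lem:moments} with $R=\lceil2\log_2n\rceil$. Let $\mu\le K$ be the common mean, and take $|Y|=\lfloor n/(4K+1)\rfloor$.

\emph{The instances.} Draw numbers $k_v$, for $v\in Y$, independently from $\nu_{\rm yes}$ or independently from $\nu_{\rm no}$. Their sum $\Sigma$ has mean $\mu|Y|\le|X|/4$ and variance $O(n)$. Hence $\Sigma\le|X|/2$ with probability $1-o(1)$, and otherwise we output the skeleton. Choose uniformly random disjoint subsets of $X$ of sizes $k_v$, and point the second slots of the subset for $v$ to $v$. All remaining slots are empty.

With probability $1-o(1)$, the first distribution gives a strongly connected digraph. With probability $1-o(1)$, the second gives at least $|Y|/(2K)$ vertices of in-degree zero, and so the digraph is $(\eps_0/d)$-far for a suitable constant $\eps_0$.

\emph{From queries to samples.} Consider a tester with at most $Q=\lfloor\gamma|X|/2\rfloor=\Theta(n/\log n)$ queries. Only the second slots of $X$ carry information, and their contents are exchangeable. However the tester chooses distinct such slots, the answers are distributed like draws without replacement. We can generate $Q$ such draws by shuffling the contents of a $\gamma$-sample of these slots, provided that the sample has at least $Q$ elements. This holds with probability $1-o(1)$. It therefore suffices to show that the multiset of sampled contents has almost the same law in both cases.

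\emph{Comparing the samples.} The multiset is described by the counts $s_v$, for $v\in Y$, and the count $s_\bot$ of empty slots. Given the $k_v$, with $\Sigma\le|X|/2$, these counts are independent, with $s_v\sim\Bin(k_v,\gamma)$ and $s_\bot\sim\Bin(|X|-\Sigma,\gamma)$.

By unimodality, the total variation distance between $\Bin(N,\gamma)$ and $\Bin(N+1,\gamma)$ is $\gamma\max_s\Pr[\Bin(N,\gamma)=s]=O(\sqrt{\gamma/N})$. Replace $s_\bot$ by an independent draw from $\Bin(|X|-\lfloor\mu|Y|\rfloor,\gamma)$. This changes the joint law by at most
\[
\E\big|\Sigma-\lfloor\mu|Y|\rfloor\big|\cdot O(\sqrt{\gamma/n})+o(1)=O(\sqrt\gamma)+o(1)=o(1).
\]
Up to error $o(1)$, both joint laws are now product distributions with the same law of $s_\bot$. By Lemma~\ref{lem:moments}, they are within distance $|Y|2^{-R}=o(1)$. So the tester cannot distinguish the two cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}, item 2]
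Take $|Y|=\lfloor n/2\rfloor$. The skeleton has $n$ edges, and is $1/5$-far from strong connectivity for large $n$. Now choose $z\in X$ uniformly at random and add all edges from $z$ to $Y$. The result is strongly connected and has at most $2n$ edges. Its table differs from that of the skeleton only in the slots of $z$. A tester that makes $o(n)$ queries in expectation on the skeleton reads a slot of $z$ with probability $o(1)$, and so cannot distinguish the two.
\end{proof}

\end{document}
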